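\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title{Mn\"ev Universality for Complex Points\\ in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
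The topology of the space $X(k,n)$ of $n$ points in linearly general position in $\C\PP^{k-1}$ is an old open problem. For $k=2$ its cohomology is torsion-free and of Tate type. For $3\le k\le n-3$ it has been computed in a few small cases. Mn\"ev's universality theorem governs real configurations and degenerate complex ones, but does not apply to this single smooth rational variety. We prove that it is universal nevertheless. For all but finitely many pairs with $3\le k\le n-3$, a suspension of any given finite complex is a homotopy retract of the suspension of $X(k,n)$. Likewise, the integral mixed Hodge structure of any given smooth quasi-projective variety over $\overline{\Q}$ is, up to a Tate twist, a direct summand of that of $X(k,n)$. In particular, torsion of every order occurs.
\end{abstract}

\section{Introduction}

The \emph{configuration space} $X(k,n)$ parametrizes $n$ labeled points in $\PP^{k-1}$, no $k$ of them on a hyperplane, up to projective transformations. Up to a torus factor it is the complement of all Pl\"ucker divisors in the complex Grassmannian $\gr(k,n)$, that is, the realization space of the uniform matroid. It underlies the generalized dilogarithm of Gelfand and MacPherson \cite{GM}, the higher logarithms of Hain and MacPherson \cite{HM}, and the scattering equations of Cachazo, Early, Guevara and Mizera \cite{CEGM}.

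These applications raise the problem of describing the topology of $X(k,n)$, which is unknown in general; see \cite[Section 4]{Jan} for a recent discussion. The following cases are understood to some degree. (1) For $k=2$, and dually for $k=n-2$, the space is the hyperplane arrangement complement $\mathcal M_{0,n}$. Its $j$-th cohomology group is torsion-free of Hodge type $(j,j)$ \cite{Arn,Bri}. (2) For $k=3$ and $n\le 7$ the rational cohomology is computed in \cite{DO,Ber}. (3) For $k=3$ and $n\le 9$ the number of points over finite fields is known \cite{Gly,ISS}.

Much more is known for the other matroid strata. By the universality theorem of Mn\"ev \cite{Mne,Laf}, they are as complicated as arbitrary varieties over $\Z$. This has consequences for graph hypersurfaces \cite{BB} and for the boundary of compactifications of $X(3,n)$ \cite{KT}. Over the reals, universality persists in general position: every finite complex is homotopy equivalent to a union of components of the real locus of some $X(3,n)$ \cite{Mne,Sho}. There the information is stored in the signs of the Pl\"ucker coordinates. Over $\C$ there are no signs, and only one space for each pair $(k,n)$. One may therefore hope that some features of the case $k=2$, such as the absence of torsion, hold for all $k$.

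We show that they do not, and that universality holds for the complex uniform matroid in a stable sense. Our main result, Theorem \ref{thm:main}, has two parts. Each holds for all but finitely many pairs $(k,n)$ with $3\le k\le n-3$. First, given a finite complex $K$, an iterated suspension of $K$ is a homotopy retract of $\Sigma X(k,n)$. Second, given a smooth quasi-projective variety $V$ over $\overline\Q$, each group $H^j(V,\Z)$ is, after a Tate twist, a direct summand of a cohomology group of $X(k,n)$ as a mixed Hodge structure. Thus every torsion order and every such Hodge structure occurs, including its extension data. We know of no earlier proof that any $X(k,n)$ has torsion in its cohomology. Our results do not compute the cohomology of an individual $X(k,n)$, and the values of $n$ they require are large.

The proof places a given variety in a deep intersection of Pl\"ucker divisors and carries its cohomology to the complement. A transfer of this kind appears in \cite{KPS} for the boundary of the amplituhedron, where Lefschetz theorems and Mayer--Vietoris sequences control the Hodge numbers $h^{p,0}$ in middle degree. We need all degrees and integral coefficients, and obtain them from an explicit collapse map. It rests on the fact that complex numbers in an open half-plane have nonzero sum, which is familiar from the study of coamoebas \cite{FJ}. Encoding arithmetic by incidences, and using large parameters to avoid unwanted incidences, are taken from the work of von Staudt, Mn\"ev and Shor \cite{Mne,Sho}. Our sections near the boundary are a form of Deligne's tangential base points \cite{Del89}.

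Section \ref{sec:prelim} fixes notation and collects the tools from homotopy theory and Hodge theory. Section \ref{sec:units} contains the splitting criterion. In Section \ref{sec:ratio} we use it to pass from a hypersurface complement to configurations on a line, and in Section \ref{sec:plane} to pass from the line to the plane. The main theorem follows in Section \ref{sec:main}. Section \ref{sec:torsion} gives an explicit torsion class and a bound on when a given finite group appears.

\section{Preliminaries}\label{sec:prelim}

Varieties are complex and carry the analytic topology. A \emph{unit} is a nowhere vanishing regular function. Let $\gr(k,n)^\circ\subset\gr(k,n)$ be the locus where no Pl\"ucker coordinate vanishes. Its points are the row spans of matrices $[I_k\mid A]$ such that the minors of $A$ of all sizes are nonzero. The torus $(\C^*)^n$ rescales the rows and columns of $A$, and $X(k,n)$ is the quotient. We identify $X(k,n)$ with the set of such matrices $A$ whose first row and first column consist of ones. Then $\gr(k,n)^\circ\cong X(k,n)\times(\C^*)^{n-1}$, and transposition gives $X(k,n)\cong X(n-k,n)$.

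For $k=3$ we use a second description. Move four of the points to $[1:0:0]$, $[0:1:0]$, $[0:0:1]$, $[1:1:1]$, and write the points off the line at infinity as $[x:y:1]$. Then $X(3,n)$ consists of the tuples of $n-2$ points in $\C^2$, starting with $(0,0)$ and $(1,1)$, such that
\begin{equation}\label{eq:X3}
\text{no two have the same $x$, no two have the same $y$, and no three are collinear.}
\end{equation}

For distinct numbers $\xi_0,\xi_1,\xi_2$ we define their \emph{ratio}
\[
\rho(\xi_0,\xi_1,\xi_2)=\frac{\xi_1-\xi_0}{\xi_2-\xi_0}\in\C\setminus\{0,1\}.
\]
Replacing one entry changes the ratio by a product of differences and their inverses:
\begin{equation}\label{eq:change}
\begin{aligned}
\rho(\xi_0,\xi_1,\xi_2)-\rho(\xi_0',\xi_1,\xi_2)&=(\xi_0-\xi_0')\,\frac{\xi_1-\xi_2}{(\xi_2-\xi_0)(\xi_2-\xi_0')},\\
\rho(\xi_0,\xi_1,\xi_2)-\rho(\xi_0,\xi_1',\xi_2)&=(\xi_1-\xi_1')\,\frac{1}{\xi_2-\xi_0},\\
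\rho(\xi_0,\xi_1,\xi_2)-\rho(\xi_0,\xi_1,\xi_2')&=(\xi_2-\xi_2')\,\frac{\xi_0-\xi_1}{(\xi_2-\xi_0)(\xi_2'-\xi_0)}.
\end{aligned}
\end{equation}

\subsection{A dash of homotopy theory}

We write $Y_+$ for a space $Y$ with a disjoint base point, and $\Sigma$ for the reduced suspension. A space $Y$ is a \emph{homotopy retract} of $X$ if the identity of $Y$ factors through $X$ up to homotopy.

Let $T\subset\C$ be the unit circle. Collapsing its closed left half to the base point gives a map $\chi_1\colon T_+\to S^1$. The $r$-fold smash power of $\chi_1$ is a map
\[
\chi_r\colon (T^r)_+\to S^r
\]
which sends $\theta$ to the base point unless $\re\theta_i>0$ for all $i$. For $r=0$ it is the identity of $S^0$. We extend it to $(\C^*)^r$ by $\chi_r(z)=\chi_r(z_1/|z_1|,\dots,z_r/|z_r|)$.

\begin{lemma}\label{lem:topcell}
The map $\Sigma\chi_r$ has a right homotopy inverse.
\end{lemma}
\begin{proof}
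We have $\Sigma(T_+)\simeq S^2\vee S^1$, and $\Sigma\chi_1$ has degree $\pm1$ on $S^2$. Up to permuting factors, $\Sigma\chi_r$ is the composite of $\Sigma\chi_1\wedge\mathrm{id}$ and $\mathrm{id}\wedge\Sigma\chi_{r-1}$. The claim follows by induction.
\end{proof}

Finite complexes enter through coordinate subspace arrangements. For a simplicial complex $K$ with vertex set $[m]$, put
\[
U_K=\{w\in\C^m\mid \{i: w_i=0\}\in K\}.
\]
This is the complement of the common zeros of the monomials $\prod_{i\notin I}w_i$, where $I$ runs over the facets of $K$. Let $K_I$ be the full subcomplex on a set of vertices $I$.

\begin{theorem}[{\cite[Theorem 4.7.5]{BP}, \cite{BBCG}}]\label{thm:BBCG}
There is a homotopy equivalence
\[
\Sigma U_K\simeq\bigvee_{I\notin K}\Sigma^{|I|+2}|K_I|.
\]
In particular, if $K$ is not a simplex, then $\Sigma^{m+2}|K|$ is a homotopy retract of $\Sigma U_K$.
\end{theorem}

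\subsection{A touch of mixed Hodge theory}

Cohomology has integer coefficients. As in \cite{Del}, a \emph{mixed Hodge structure} is a finitely generated abelian group, possibly with torsion, together with weight and Hodge filtrations on its rationalization and complexification. A morphism is a group homomorphism respecting both filtrations. The Tate twist $(-r)$ raises Hodge types by $(r,r)$. A unit $u$ on $X$ has a class $[u]\in H^1(X)$, pulled back from $H^1(\C^*)=\Z(-1)$. These classes satisfy $[uu']=[u]+[u']$ and $[u]^2=0$.

For closed subvarieties $Z,Z'\subset X$ there are products
\begin{align}
H^i(X,Z)\otimes H^j(X,Z')&\to H^{i+j}(X,Z\cup Z'),\label{eq:prod1}\\
H^i(X,Z)\otimes H^j(X\setminus Z)&\to H^{i+j}(X,Z).\label{eq:prod2}
\end{align}
The second comes from the isomorphism $\iota_!\Z\otimes R\iota_*\Z\cong\iota_!\Z$ for the inclusion $\iota\colon X\setminus Z\to X$. After restriction to $X\setminus Z$ it becomes the usual cup product. Both products are morphisms of mixed Hodge structures, because rationally these sheaf operations lift to mixed Hodge modules \cite{Sai90,Sai00}.

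Let $Y$ be smooth, and let $s_1,\dots,s_\ell$ be coordinates on $\C^\ell$. A \emph{punctured neighborhood} of $Y$ with $\ell$ parameters is a variety
\[
\Omega^*=\Omega\setminus\{s_1\cdots s_\ell=0\},
\]
where $\Omega\subset Y\times\C^\ell$ is Zariski open and contains $Y\times 0$. Composing the residue maps of $\ell$ Gysin sequences gives a morphism of mixed Hodge structures
\[
\Res\colon H^{j+\ell}(\Omega^*)\to H^j(Y)(-\ell).
\]
For $\eta\in H^*(\Omega)$ and $I\subset[\ell]$ it satisfies
\begin{equation}\label{eq:res}
\Res\Big(\prod_{i\in I}[s_i]\cdot\eta\Big)=
\begin{cases}\pm\eta|_{Y\times0}&\text{if }I=[\ell],\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
A rational function on $Y\times\C^\ell$ is \emph{monomial at zero}, with \emph{exponent} $\mathbf v\in\Z^\ell$, if it equals $s^{\mathbf v}h$ for a unit $h$ on some Zariski neighborhood of $Y\times0$.
\end{definition}

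We will construct maps from $\Omega^*$ to open subsets of affine space defined by finitely many inequations. To see that a map has values in such a subset, after shrinking $\Omega$, it suffices to check that each defining function becomes monomial at zero. The next definition records the two conclusions we are after.

\begin{definition}\label{def:split}
Let $X$ and $Y$ be smooth varieties. We say that $Y$ \emph{splits off} $X$ with shift $r$, and write $Y\preceq_r X$, if
\begin{itemize}
\item $\Sigma^{r+1}Y_+$ is a homotopy retract of $\Sigma X_+$, and
\item $H^j(Y)(-r)$ is a direct summand of the mixed Hodge structure $H^{j+r}(X)$ for every $j$.
\end{itemize}
\end{definition}

Suspending and twisting shows that $Y\preceq_rX$ and $X\preceq_{r'}X'$ imply $Y\preceq_{r+r'}X'$.

\section{Sums of units that produce splittings}\label{sec:units}

In this section we prove the criterion used in every later step. It allows us to remove a hypersurface from the base of a morphism, although the morphism need not avoid that hypersurface.

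\begin{theorem}\label{thm:units}
Let $\pi\colon X\to B$ be a morphism of smooth varieties. Let $(g_e)_{e\in E}$ be a finite, possibly empty, family of regular functions on $B$, and let $Y\subset B$ be the locus where none of them vanishes. Suppose that
\[
\pi^*g_e=u_{e,0}+u_{e,1}+\dots+u_{e,r_e}\qquad(e\in E),
\]
where $r_e\geq1$ and the $u_{e,i}$ are units on $X$. Put $r=\sum_er_e$, and list the quotients $u_{e,i}/u_{e,0}$ with $i\ge1$ as $z_1,\dots,z_r$. Suppose that there is a morphism $\sigma\colon\Omega^*\to X$ from a punctured neighborhood of $Y$ with $\ell$ parameters such that
\begin{enumerate}
\item[(a)] $\pi\circ\sigma$ has values in $Y$, and is homotopic to the projection as a map $\Omega^*\to Y$;
\item[(b)] the functions $\sigma^*z_i$ are monomial at zero, and their exponents $\mathbf v_1,\dots,\mathbf v_r$ extend to a basis $\mathbf v_1,\dots,\mathbf v_\ell$ of $\Z^\ell$.
\end{enumerate}
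Then $Y\preceq_rX$.
\end{theorem}

\begin{example}
Let $X=(\C^*)^2$ have coordinates $u_0,u_1$, and let $\pi=u_0+u_1\colon X\to\C$. Take $Y=\C^*$ and $\sigma(y,s)=(y-s,s)$. The theorem finds $H^1(\C^*)(-1)$ inside $H^2(X)$, even though $\pi$ takes the value zero.
\end{example}

We treat the two conditions of Definition \ref{def:split} separately. Throughout, we write $\sigma^*z_i=s^{\mathbf v_i}h_i$ and shrink $\Omega$ so that the $h_i$ are units on $\Omega$.

\begin{lemma}\label{lem:homotopy}
Under the hypotheses of Theorem \ref{thm:units}, the space $\Sigma^{r+1}Y_+$ is a homotopy retract of $\Sigma X_+$.
\end{lemma}
\begin{proof}
Let $N\subset X$ be the closed set where $\re z_i\ge0$ for all $i$. On $N$ the function $\pi^*g_e/u_{e,0}$ has real part at least one, so $\pi(N)\subset Y$. Define
\[
c\colon X_+\to S^r\wedge Y_+,\qquad c(x)=\chi_r(z(x))\wedge\pi(x)\quad\text{for }x\in N,
\]
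and let $c$ be the base point on the closed set where $\re z_i\le 0$ for some $i$. The two rules agree on the overlap, so $c$ is continuous.

Like every variety, $Y$ deformation retracts onto a compact polyhedron $Y_0$. Choose $\varepsilon>0$ such that $\Omega$ contains all $(y,s)$ with $y\in Y_0$ and $|s_i|\le\varepsilon$. By (b) there is a homomorphism $\gamma\colon T^r\to T^\ell$ with $\gamma(\theta)^{\mathbf v_i}=\theta_i$ for $i\le r$. Define
\[
\psi\colon T^r\times Y_0\to X,\qquad \psi(\theta,y)=\sigma\big(y,\varepsilon\gamma(\theta')\big),\qquad\text{where }\theta_i'=\theta_i\,\frac{|h_i(y,0)|}{h_i(y,0)}.
\]
Then $z_i(\psi(\theta,y))$ is a positive multiple of
\[
\theta_i\cdot\frac{h_i(y,\varepsilon\gamma(\theta'))}{h_i(y,0)}.
\]
Letting $\varepsilon$ go to zero in this expression shows that $z\circ\psi$ is homotopic to $(\theta,y)\mapsto\theta$ as a map to $(\C^*)^r$. By (a), the map $\pi\circ\psi$ has values in $Y$ and is homotopic there to $(\theta,y)\mapsto y$. The formula $c\circ\psi=\chi_r(z\circ\psi)\wedge(\pi\circ\psi)$ holds on all of $T^r\times Y_0$. Hence $c\circ\psi_+$ is homotopic to the smash product of $\chi_r$ with the homotopy equivalence $(Y_0)_+\to Y_+$. By Lemma \ref{lem:topcell} its suspension has a right homotopy inverse, and therefore so does $\Sigma c$.
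\end{proof}

For the Hodge structures we need an algebraic counterpart of the map $c$.

\begin{lemma}\label{lem:class}
Let $d\ge1$, and let $D\subset(\C^*)^d$ be the hypersurface $1+z_1+\dots+z_d=0$. Then the map $H^d((\C^*)^d,D)\to H^d((\C^*)^d)=\Z(-d)$ is an isomorphism of mixed Hodge structures.
\end{lemma}
\begin{proof}
The variety $D$ is affine of dimension $d-1$, so $H^d(D)=0$. It is the complement of the hyperplanes $z_i=0$ in an affine space, so its cohomology ring is generated by the classes $[z_i]$ \cite{Bri}. Thus $H^{d-1}((\C^*)^d)\to H^{d-1}(D)$ is onto. Now use the long exact sequence of the pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
In view of Lemma \ref{lem:homotopy}, only the statement on Hodge structures remains. Put $Z_e=\{\pi^*g_e=0\}$ and $Z=\bigcup_eZ_e$. The quotients $u_{e,i}/u_{e,0}$ map the pair $(X,Z_e)$ to the pair of Lemma \ref{lem:class} with $d=r_e$. Pull back the generators and multiply them by \eqref{eq:prod1}. This gives a morphism $\Z(-r)\to H^r(X,Z)$ sending the generator to a class $\omega$ whose image in $H^r(X)$ is $\pm[z_1]\cdots[z_r]$. By \eqref{eq:prod2} we obtain a morphism of mixed Hodge structures
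\[
\Phi\colon H^j(Y)(-r)\to H^{j+r}(X,Z)\to H^{j+r}(X),\qquad\eta\mapsto\omega\cdot\pi^*\eta.
\]
In the other direction we have the morphism
\[
\Psi\colon H^{j+r}(X)\to H^j(Y)(-r),\qquad\xi\mapsto\Res\big([s^{\mathbf v_{r+1}}]\cdots[s^{\mathbf v_\ell}]\cdot\sigma^*\xi\big).
\]
By (a), the image of $\sigma$ avoids $Z$, and $\sigma^*\pi^*\eta$ is the pullback of $\eta$ under the projection. Therefore
\[
\Psi\Phi(\eta)=\pm\Res\Big(\prod_{i\le r}\big([s^{\mathbf v_i}]+[h_i]\big)\cdot\prod_{i>r}[s^{\mathbf v_i}]\cdot\eta\Big).
\]
The classes $[h_i]$ and $\eta$ extend to $\Omega$. By \eqref{eq:res}, every term containing some $[h_i]$ has residue zero. The remaining term gives $\pm\det(\mathbf v_1,\dots,\mathbf v_\ell)\,\eta=\pm\eta$. Hence $\Phi$ is a split injection.
\end{proof}

\section{Hypersurface complements split off ratio varieties}\label{sec:ratio}

Let $P$ be a finite set partitioned into \emph{blocks}, and let $B_P$ be the variety of maps $x\colon P\to\C$ that are injective on each block. A \emph{triple} $\tau$ is an ordered triple of distinct elements of one block. We write $\rho_x(\tau)$ for the ratio of the corresponding values of $x$. Let $(\tau_e,\tau_e')_{e\in E}$ be a finite family of pairs of triples, with $\tau_e$ and $\tau_e'$ in different blocks. The associated \emph{ratio variety} is
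\[
R(P,E)=\{x\in B_P\mid\rho_x(\tau_e)\ne\rho_x(\tau_e')\text{ for all }e\in E\}.
\]

Now fix a nonzero polynomial $F\in\Z[w_1,\dots,w_m]$ with $F(0)=0$, and let $W_F=\C^m\setminus\{F=0\}$. Expand
\begin{equation}\label{eq:L}
f(\alpha_0,\dots,\alpha_m)=F(\alpha_1-\alpha_0,\dots,\alpha_m-\alpha_0)=\sum_\mu f_\mu\,\mu,
\qquad\text{and put}\qquad L=2\sum_\mu|f_\mu|\deg\mu,
\end{equation}
where $\mu$ runs over the monomials in $\alpha_0,\dots,\alpha_m$.

\begin{theorem}\label{thm:ratio}
There is a ratio variety with $|P|=4L+3m+3$ and $|E|=2L$ such that $W_F\preceq_{2L-1}R(P,E)$.
\end{theorem}

The plan is to evaluate $f$ by a closed chain of affine maps. If every step of the chain is carried out with a nonzero error, then the errors, suitably rescaled, add up to $-f$. This is the sum of units required by Theorem \ref{thm:units}. We begin by moving the variables away from $0$ and $1$.

\begin{lemma}\label{lem:shift}
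Let $W'=\{\alpha\in(\C\setminus\{0,1\})^{m+1}\mid f(\alpha)\ne0\}$. Then $W_F\preceq_0W'$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:units} with the empty family to $\pi\colon W'\to W_F$, $\alpha\mapsto(\alpha_i-\alpha_0)_i$. Define $\sigma(w,s)$ by $\alpha_0=s^{-1}$ and $\alpha_i=s^{-1}+w_i$. All $\alpha_i$ and $\alpha_i-1$ become monomial at zero with exponent $-1$, and $\sigma^*f=F(w)$.
\end{proof}

\begin{lemma}\label{lem:word}
There are $\lambda_1,\dots,\lambda_L\in\{\alpha_0^{\pm1},\dots,\alpha_m^{\pm1}\}$ and maps $\kappa_1,\dots,\kappa_L$, each equal to $v\mapsto v$ or to $v\mapsto1-v$, such that the affine maps $A_j(v)=\kappa_j(\lambda_jv)$ satisfy
\[
A_L\circ\dots\circ A_1(v)=v+f.
\]
\end{lemma}
\begin{proof}
Both $f(0,\dots,0)$ and $f(1,\dots,1)$ equal $F(0)=0$. So $f$ is a sum of differences $\mu-\nu$ of monomials of positive degree, in which each monomial $\mu$ is used $|f_\mu|$ times. The reflection $v\mapsto\mu-v=\mu(1-v/\mu)$ is a composite of $2\deg\mu$ maps of the allowed form: divide by the variables of $\mu$ one at a time, apply $v\mapsto1-v$ together with the last division, and multiply back. The reflection for $\nu$ followed by that for $\mu$ is the translation by $\mu-\nu$. Compose these translations.
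\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
For $0\le i\le m$ take a block with three elements $p_0,p_1,p_2$, and put
\[
\alpha_i=\rho_x(p_0,p_2,p_1),\qquad\text{so that}\qquad\alpha_i^{-1}=\rho_x(p_0,p_1,p_2).
\]
For $1\le j\le L$ take a block with four elements $p_0,p_1,p_2,p_3$, and put
\[
a_j=\rho_x(p_0,p_2,p_1),\qquad b_j=\rho_x(p_0,p_3,p_1).
\]
Then $1-b_j=\rho_x(p_1,p_3,p_0)$ and $b_j/a_j=\rho_x(p_0,p_3,p_2)$. Set $a_{L+1}=a_1$, and impose
\[
b_j/a_j\ne\lambda_j,\qquad a_{j+1}\ne\kappa_j(b_j)\qquad(1\le j\le L).
\]
Since $L\ge4$, each condition compares ratios from two different blocks. We obtain a ratio variety $R$ of the stated size. The functions
\[
\delta_j=b_j-\lambda_ja_j,\qquad\delta_j'=a_{j+1}-\kappa_j(b_j)
\]
are units on $R$. Let $\epsilon_j=\pm1$ be the slope of $\kappa_j$, so that $a_{j+1}-A_j(a_j)=\delta_j'+\epsilon_j\delta_j$. Let $c_j$ be the slope of $G_j=A_L\circ\dots\circ A_{j+1}$, with $G_L$ the identity. Up to sign, $c_j$ is a Laurent monomial in the $\alpha_i$, hence a unit. By Lemma \ref{lem:word},
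\begin{equation}\label{eq:telescope}
-f=a_{L+1}-G_0(a_1)=\sum_{j=1}^L\big(G_j(a_{j+1})-G_{j-1}(a_j)\big)=\sum_{j=1}^L\big(c_j\delta_j'+\epsilon_jc_j\delta_j\big).
\end{equation}
We apply Theorem \ref{thm:units} to $\pi=(\alpha_0,\dots,\alpha_m)\colon R\to(\C\setminus\{0,1\})^{m+1}$ and this sum of $2L$ units, with $u_0=\delta_L'$. Here $Y=W'$.

To define $\sigma$, use the $2L$ parameters $s_0,s_1,\dots,s_L,s_1',\dots,s_{L-1}'$. In every block put $x(p_0)=0$ and $x(p_1)=1$. The other coordinates are then the $\alpha_i$, $a_j$ and $b_j$. We keep the given $\alpha\in W'$ and define recursively
\[
a_1=s_0^{-1},\qquad b_j=\lambda_ja_j+s_j\quad(j\le L),\qquad a_{j+1}=\kappa_j(b_j)+s_j'\quad(j<L).
\]
By induction, $s_0a_j$ and $s_0b_j$ are regular. Along $W'\times0$, the first is a Laurent monomial in $\alpha$ up to sign, and the second is $\lambda_j$ times the first. Since $\lambda_j-1$ is a unit on $W'$, the functions $a_j$, $b_j$, $a_j-1$, $b_j-1$ and $b_j-a_j$ are all monomial at zero. Moreover, $\delta_j=s_j$ for all $j$ and $\delta_j'=s_j'$ for $j<L$. By \eqref{eq:telescope}, the function $\delta_L'$ is regular and equals $-f\neq0$ along $W'\times0$.

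Thus $\sigma$ maps a punctured neighborhood of $W'$ to $R$, and $\pi\circ\sigma$ is the projection. The exponents of the $2L-1$ quotients $z_i$ are distinct standard basis vectors. Hence $W'\preceq_{2L-1}R$, and Lemma \ref{lem:shift} completes the proof.
\end{proof}

\section{Ratio varieties split off $X(3,n)$}\label{sec:plane}

We now replace each comparison of ratios by six points in the plane.

\begin{theorem}\label{thm:plane}
Every ratio variety satisfies $R(P,E)\preceq_{10|E|}X(3,|P|+6|E|+4)$.
\end{theorem}

The geometry is as follows. Lift the values of $\tau_e$ and of $\tau_e'$ vertically to two triples of points at the same three heights. Both lifts can be collinear only if the two ratios agree. We first work with the few inequations relevant to this picture. Afterwards we restore all the others by translating groups of points far apart.

Let $Q$ consist of the elements of $P$, two elements $o_1,o_2$, and two new ordered triples $\beta_e,\beta_e'$ for each $e\in E$. We partition $Q$ in two ways. Each block of $P$ gives a \emph{column}, consisting of the block, the $\beta_e$ with $\tau_e$ in the block, and the $\beta_e'$ with $\tau_e'$ in the block. Each element of $P$ forms a \emph{row} by itself, and each $\beta_e\cup\beta_e'$ is a row. Finally, $\{o_1,o_2\}$ is both a column and a row. Among the maps $(x,y)\colon Q\to\C^2$ sending $o_1$ to $(0,0)$ and $o_2$ to $(1,1)$, we consider three open subsets $X_1\supset X_2\supset X_3$.
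\begin{itemize}
\item In $X_1$, the map $x$ is injective on each column and $y$ is injective on each row. No three points lying in one row and also in one column are collinear.
\item In $X_2$, the map $x$ is injective on $Q$ and $y$ is injective on each row. No three points in one row are collinear.
\item In $X_3$, the conditions \eqref{eq:X3} hold. Thus $X_3=X(3,|P|+6|E|+4)$.
\end{itemize}
Since $\tau_e$ and $\tau_e'$ lie in different blocks, the triples required to be non-collinear in $X_1$ are exactly the $\beta_e$ and the $\beta_e'$.

\begin{lemma}\label{lem:gadget}
We have $R(P,E)\preceq_{10|E|}X_1$.
\end{lemma}
\begin{proof}
Let $\pi\colon X_1\to B_P$ be the restriction of $x$ to $P$, and put $g_e=\rho_x(\tau_e)-\rho_x(\tau_e')$. Then $Y=R(P,E)$. Dropping the index $e$, we have
\begin{equation}\label{eq:eleven}
\begin{aligned}
\pi^*g={}&\big(\rho_x(\tau)-\rho_x(\beta)\big)+\big(\rho_x(\beta)-\rho_y(\beta)\big)+\big(\rho_y(\beta)-\rho_y(\beta')\big)\\
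&+\big(\rho_y(\beta')-\rho_x(\beta')\big)+\big(\rho_x(\beta')-\rho_x(\tau')\big).
\end{aligned}
\end{equation}
The second and fourth summands vanish only if $\beta$, respectively $\beta'$, is collinear. They are therefore units on $X_1$. Each of the other three compares two disjoint triples in one column or in one row. Replacing the entries one at a time and using \eqref{eq:change} writes it as a sum of three units. So $\pi^*g_e$ is a sum of eleven units. We let $u_{e,0}$ be the fourth summand of \eqref{eq:eleven}.

Put $r=10|E|$. Take parameters $s_1,\dots,s_r$, and set $t_i=s_1s_2\cdots s_i$. Distribute $t_1,\dots,t_r$ among the elements of $E$, ten to each. Given $x\in Y$, we keep $x$ on $P$ and put $y=0$ on $P$. For each $e$ we then set, in this order,
\begin{align*}
x(\beta)&=x(\tau)+(t_*,t_*,t_*), & x(\beta')&=x(\tau')+(t_*,t_*,t_*),\\
y(\beta)&=\big(0,\ \rho_x(\beta)+t_*,\ 1\big), & y(\beta')&=y(\beta)+(t_*,t_*,t_*).
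\end{align*}
The ten symbols $t_*$ stand for the ten different $t_i$ assigned to $e$. This defines $\sigma$. We check that the inequations of $X_1$ become monomial at zero.

Every point in the column of a block has first coordinate $x(p)$ or $x(p)+t_i$, with $p$ in that block. For two points with different $p$, the difference is nowhere zero along $Y\times0$. For two points with the same $p$, the difference is, up to sign, either $t_i$ or
\[
t_i-t_j=t_i(1-s_{i+1}\cdots s_j)\qquad\text{with }i<j.
\]
In the row of $e$, both $y(\beta)$ and $y(\beta')$ restrict to $(0,\rho_x(\tau),1)$ along $Y\times0$. So entries in different positions have nowhere vanishing difference there, and entries in the same position differ by some $t_i$. Finally, $\rho_x(\beta)-\rho_y(\beta)$ is the negative of some $t_i$, and $u_{e,0}$ restricts to $g_e\ne0$ along $Y\times0$. Hence $\sigma$ maps a punctured neighborhood of $Y$ to $X_1$, and $\pi\circ\sigma$ is the projection.

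The fractions in \eqref{eq:change} involve only differences of entries in different positions, so they are nowhere zero along $Y\times0$. Thus each quotient $u_{e,i}/u_{e,0}$ has the exponent of one of $t_1,\dots,t_r$, and each of these occurs once. These exponents are the vectors $(1,\dots,1,0,\dots,0)$, which form a basis of $\Z^r$. Theorem \ref{thm:units} applies.
\end{proof}

\begin{lemma}\label{lem:grid}
We have $X_1\preceq_0X_2\preceq_0X_3$.
\end{lemma}
\begin{proof}
In both cases we apply Theorem \ref{thm:units} to the inclusion, with the empty family and one parameter $s$. Recall that three points are collinear if and only if
\begin{equation}\label{eq:det}
x_1(y_2-y_3)+x_2(y_3-y_1)+x_3(y_1-y_2)=0.
\end{equation}

Number the columns $0,1,2,\dots$, starting with $\{o_1,o_2\}$. Given a point of $X_1$, let $\sigma$ add $s^{-a}$ to $x$ on column $a$, for every $a\ge1$. Translating a column preserves $X_1$, so scaling the translations down to zero gives the homotopy in (a). Each inequation of $X_2$ becomes a polynomial in $s^{-1}$, and we claim that its leading coefficient is a unit on $X_1$. The inequations of $X_1$ are unchanged. A difference of two values of $x$ from different columns has leading coefficient $\pm1$. Now take three points in one row but not in one column. The highest column among them contains one or two of the points. In either case the leading coefficient of the left side of \eqref{eq:det} is the difference of two of the three values of $y$. This is a unit, because $y$ is injective on rows. Hence $X_1\preceq_0X_2$.

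Next number the rows in the same way. Given a point of $X_2$, add $s^{-b}$ to $y$ on row $b$, for every $b\ge1$. This leaves the inequations of $X_2$ unchanged. A difference of two values of $y$ from different rows has leading coefficient $\pm1$. For three points not in one row, the leading coefficient in \eqref{eq:det} is the difference of two values of $x$, which is a unit on $X_2$. Hence $X_2\preceq_0X_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Combine Lemmas \ref{lem:gadget} and \ref{lem:grid}.
\end{proof}

\section{The spaces $X(k,n)$ are universal}\label{sec:main}

This section is devoted to the main result of the paper.

\begin{theorem}\label{thm:main}
Let $K$ be a nonempty finite simplicial complex, and let $V$ be a smooth connected quasi-projective variety defined over $\overline\Q$. There are integers $a,b,c\ge0$ such that the following holds for all but finitely many pairs $(k,n)$ with $3\le k\le n-3$.
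\begin{enumerate}
\item[(1)] The space $\Sigma^a|K|$ is a homotopy retract of $\Sigma X(k,n)$.
\item[(2)] For every $j$, the mixed Hodge structure $H^j(V,\Z)(-b)$ is a direct summand of $H^{j+c}(X(k,n),\Z)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range $3\le k\le n-3$ cannot be enlarged. Outside it, $X(k,n)$ is a point or a hyperplane arrangement complement, and has no torsion in its cohomology. The theorem also holds for $\gr(k,n)^\circ$, which has $X(k,n)$ as a direct factor.
\end{remark}

We first pass from $k=3$ to general $k$.

\begin{lemma}\label{lem:stable}
For $1\le k<n$ we have $X(k,n)\preceq_0X(k,n+1)$ and $X(k,n)\preceq_0X(k+1,n+1)$.
\end{lemma}
\begin{proof}
Let $\pi\colon X(k,n+1)\to X(k,n)$ delete the last column of the matrix. Let $\sigma(A,s)$ append the column $(1,s^{-1},\dots,s^{-(k-1)})^{\mathsf T}$ to $A$. A minor using the new column is a polynomial in $s^{-1}$. Up to sign, its leading coefficient is $1$ or a minor of $A$. So Theorem \ref{thm:units} applies with the empty family. The second claim follows by transposition.
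\end{proof}

\begin{corollary}\label{cor:hyp}
Let $F\in\Z[w_1,\dots,w_m]$ be nonzero with $F(0)=0$, and let $L$ be as in \eqref{eq:L}. Then $W_F\preceq_{22L-1}X(k,n)$ whenever
\[
\min(k,n-k)\ge3\qquad\text{and}\qquad\max(k,n-k)\ge16L+3m+4.
\]
\end{corollary}
\begin{proof}
Theorems \ref{thm:ratio} and \ref{thm:plane} give $W_F\preceq_{22L-1}X(3,16L+3m+7)$. Now apply Lemma \ref{lem:stable} and transposition.
\end{proof}

It remains to reach finite complexes and smooth varieties from hypersurface complements.

\begin{lemma}\label{lem:open}
Let $F_1,\dots,F_d\in\Z[w_1,\dots,w_m]$ be nonzero, and let $U\subset\C^m$ be the complement of their common zeros. Put $F=\zeta_1F_1+\dots+\zeta_dF_d$, with new variables $\zeta_i$. Then $F(0)=0$ and $U\preceq_0W_F$.
\end{lemma}
\begin{proof}
Scaling $\zeta$ gives $W_F\cong\C^*\times\{F=1\}$, so $\{F=1\}$ is an algebraic retract of $W_F$. The projection $\{F=1\}\to U$ is a bundle of affine spaces. It is therefore a homotopy equivalence and induces isomorphisms of mixed Hodge structures.
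\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound in Corollary \ref{cor:hyp} excludes only finitely many pairs with $3\le k\le n-3$. So for each $U$ as in Lemma \ref{lem:open} there is an $r$ with $U\preceq_rX(k,n)$ for all but finitely many such pairs. Write $X=X(k,n)$.

For (1), we may assume that $K$ is not a simplex, since otherwise it is contractible. Take $U=U_K\subset\C^m$. By Theorem \ref{thm:BBCG}, the space $\Sigma^{m+2}|K|$ is a homotopy retract of $\Sigma U_+\simeq\Sigma U\vee S^1$. Hence $\Sigma^{r+m+2}|K|$ is a homotopy retract of $\Sigma X_+\simeq\Sigma X\vee S^1$. This retract is simply connected, so the retraction is null-homotopic on $S^1$. It therefore factors through $\Sigma X$ up to homotopy, which proves (1).

For (2), choose a number field over which $V$ is defined. By Jouanolou's lemma \cite{Jou}, there is a bundle of affine spaces $V'\to V$ over that field whose total space is affine. Regard $V'$ as an affine scheme over $\Q$, and embed it in $\mathbb A^m_\Q$ with codimension $d\geq1$. Its set of complex points $Z\subset\C^m$ is the disjoint union of the conjugates of $V'$. In particular, $Z$ is smooth of pure codimension $d$, it is cut out by integer polynomials, and $H^j(V)$ is a direct summand of $H^j(Z)$. For $U=\C^m\setminus Z$, the Gysin sequence gives isomorphisms of mixed Hodge structures
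\[
H^{j+2d-1}(U)\cong H^j(Z)(-d)\qquad(j\ge0).
\]
Since $U\preceq_rX$, statement (2) holds with $b=r+d$ and $c=r+2d-1$.
\end{proof}

\section{A two-torsion class}\label{sec:torsion}

We end with an explicit instance of the construction. Let $F=w_1w_2-w_3^2$. The map $F\colon W_F\to\C^*$ is a fiber bundle. Its fiber is the affine quadric $\{F=1\}\simeq S^2$, and its monodromy $w\mapsto-w$ is the antipodal map, of degree $-1$. The Wang sequence gives $H^3(W_F)\cong\Z/2$. In \eqref{eq:L} we find
\[
f=\alpha_1\alpha_2+2\alpha_0\alpha_3-\alpha_0\alpha_1-\alpha_0\alpha_2-\alpha_3^2,\qquad L=24.
\]
Corollary \ref{cor:hyp} gives $W_F\preceq_{527}X(3,400)$. Hence $\Z/2$ is a direct summand of $H^{530}(X(3,n),\Z)$ for every $n\ge400$. For comparison, $X(3,400)$ has dimension $792$.

The number of points needed grows slowly with the size of the torsion.

\begin{corollary}
There is a constant $C$ such that every nontrivial finite abelian group $G$ is a direct summand of a cohomology group of $X(3,n)$ for all $n\ge C(\log|G|)^2$.
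\end{corollary}
\begin{proof}
By \cite{New}, there is a two-dimensional complex $K$ on $m=O(\sqrt{\log|G|})$ vertices such that $G$ is the torsion subgroup of $H_1(K)$. Adding isolated vertices, we may assume $m\ge5$. The Alexander dual $K^\vee=\{I\subset[m]\mid[m]\setminus I\notin K\}$ then has vertex set $[m]$ and is not a simplex. Alexander duality gives $H^{m-4}(K^\vee)\cong H_1(K)$.

The facets of $K^\vee$ are the complements of the minimal non-faces of $K$, and these non-faces have at most four elements. So $U_{K^\vee}$ is the complement of the zeros of at most $m^4$ monomials of degree at most four. The polynomial $F$ of Lemma \ref{lem:open} has at most $m+m^4$ variables, and is a sum of at most $m^4$ monomials of degree at most five. Thus $L\le2\cdot2^5\cdot5\,m^4$. Theorem \ref{thm:BBCG} and Corollary \ref{cor:hyp} give the claim.
\end{proof}

\begin{remark}
We made no attempt to minimize the number $400$, and the least $n$ for which $X(3,n)$ has torsion remains unknown. Moreover, our retractions are constructed after suspension. They preserve generalized cohomology theories and stable operations, such as Steenrod squares, but they do not determine cup products or fundamental groups.
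\end{remark}

\end{document}
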